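\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\sn{\smallskip\noindent}
\def\mn{\medskip\noindent}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Gm{\mathbb{G}_m}
\def\Kbar{\bar{K}}
\def\Qlbar{\bar{\Q}_\ell}
\def\h{\hat{h}}
\def\s{\sigma}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fs{\mathfrak{s}}
\def\ab{\mathrm{ab}}
\def\dv{\mathrm{div}}
\def\tors{\mathrm{tors}}
\def\End{\mathrm{End}}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
\def\Hom{\mathrm{Hom}}
\def\ord{\mathrm{ord}}
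\def\trop{\mathrm{trop}}

\begin{document}
\begin{center}
{\LARGE A lower bound for heights on abelian varieties

\smallskip
over Kummer fields of infinite rank

\smallskip
and its applications}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\begin{abstract}
\noindent
Let $A$ be a geometrically simple abelian variety over a number field $K$ which fails to have potentially good reduction at some place not dividing $p$. We prove that the N\'eron--Tate height of the non-torsion points of $A$ is bounded away from zero over $K(K^{1/p^\infty})$, and even over the maximal abelian extension of $K(\mu_{p^\infty})$. For points of degree $d$ over these fields we obtain a lower bound for the height, and an upper bound for the order of torsion, both polynomial in $d$. The same holds over fields generated by division points of all orders in tori and in abelian varieties with good reduction at that place.
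\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $K$ be a number field, $p$ a prime number and $A$ an abelian variety over $K$. Write $M=K(K^{1/p^\infty})$ for the field generated by the $p$-power roots of all elements of $K$. Extending a theorem of Imai \cite{Imai} on $p$-adic fields, Kubo and Taguchi \cite{KT} showed that $A(M)$ has finite torsion if $A$ has potentially good reduction at a place above $p$, and they applied this to Iwasawa theory in the subextensions of $M$.

The torsion points are the points at which the N\'eron--Tate height $\h$ (attached to a symmetric ample line bundle) vanishes. One may therefore ask for much more: does $A(M)$ contain only finitely many points of \emph{small} height? We answer this question affirmatively, in a quantitative form and over much larger fields, when $A$ degenerates at a place not dividing $p$.

\begin{theorem}
\label{thm:main}
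Let $A$ be a geometrically simple abelian variety of dimension $g$ over $K$. Assume that $A$ does not have potentially good reduction at a finite place $v$, and let $\ell$ be the residue characteristic of $v$. Let $L$ be one of the following fields:

\sn
(i) the maximal abelian extension of $K(\mu_{N^\infty})$, where $N$ is an integer prime to $\ell$;

\sn
(ii) the field generated over $K$ by the $n$-th roots of all elements of $K$, for all $n$ prime to $\ell$, and by all points of $\Gamma_\dv$. Here $\Gamma$ is a finitely generated subgroup of $(\Gm^s\times B)(\Kbar)$, where $s\geq1$ and $B$ is an abelian variety over $K$ (possibly zero) with potentially good reduction at $v$.

\sn
Then there are constants $c,\kappa>0$ such that, for every $P\in A(\Kbar)$, with $d=[L(P):L]$, we have
\begin{equation}\label{eq:main}
\begin{aligned}
 \h(P)\ &\geq\ c\,d^{-\kappa} &&\text{if $P$ is not a torsion point},\\
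 \ord(P)\ &\leq\ c^{-1}d^{\kappa} &&\text{if $P$ is a torsion point}.
\end{aligned}
\end{equation}
In case (i) one can take $\kappa=(2g+3)(2g^2+g+1)+1$.
\end{theorem}

Here $\Gamma_\dv$ is the group of points having a positive multiple in $\Gamma$. For $N=p$, the field in (i) contains $M$ and $K^\ab$. It also contains the ray class fields of all the layers $K(\mu_{p^n})$ and the $p$-power roots of all their elements. No condition is imposed at $p$. For example, the theorem applies over $M$ to every semistable elliptic curve over $\Q$ and every prime $p$ of good reduction. By passing to simple factors, it extends to any abelian variety each of whose geometric simple factors has a suitable place $v$.

Height gaps over infinite extensions go back, for abelian extensions, to Amoroso and Dvornicich \cite{AD} and Amoroso and Zannier \cite{AZ}, who treated $\Gm$. For abelian varieties over $K^\ab$ the gap is due to Baker \cite{Baker} and Silverman \cite{Silverman} in dimension one, and to Baker and Silverman \cite{BS} in general. Gubler \cite{Gubler07} obtained a gap over extensions \emph{unramified} at a place of totally degenerate reduction (see also \cite{BP}). Habegger \cite{Habegger} obtained one for an elliptic curve over $\Q$ over its own torsion field. The fields in our theorem are infinitely ramified at $v$, and they are neither abelian nor $p$-adic Lie extensions.

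Division fields are the subject of a conjecture of R\'emond \cite{Remond}, extended by Plessis \cite{Plessis22} to products of tori and abelian varieties. It predicts in particular that $A$ has no non-torsion points of arbitrarily small height over $K(\Gamma_\dv)$. Case (ii) proves this prediction, with no restriction on the rank of $\Gamma$ or on the orders of the division points. For earlier results on this conjecture, see \cite{Amoroso}, \cite{Plessis24} and the recent paper \cite{CDPT}, which treats $\Gm$ over the roots of a finitely generated group taken at finitely many primes. We know of no earlier height gap over $M$ for any non-zero abelian variety. We claim no novelty for the mere finiteness of torsion, which can also be approached through Galois representations.

Some hypotheses are needed. If $B=A$ were allowed, then $\Gamma_\dv$ itself could contain non-torsion points of arbitrarily small height. If $A$ has complex multiplication over $K$, then its torsion over $K^\ab$ is infinite. Nor can ``small height'' be replaced by ``bounded height'': on an elliptic curve, the points with $x$-coordinate in $\mu_{N^\infty}$ have bounded height and are defined over the field in (i). On the other hand, we do not settle the question over $M$ when $A$ has potentially good reduction at all places not dividing $p$. We prove nothing about Mordell--Weil ranks, and our exponent $\kappa$ is not expected to be optimal.

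The proof has three steps:

\sn
(1) If a proportion $\delta$ of the conjugates of a point reduce at $v$ to the identity component, then the point either is torsion of small order or has height at least a power of $\delta$.

\sn
(2) If a normal subgroup of $\Gal(L/K)$ lies in a decomposition group at $v$, then many differences of conjugates of $P$ have the property in (1). This forces a point of small height to have small degree over the fixed field of that subgroup.

\sn
(3) The remaining ramification at $v$ takes place in a $p$-adic Lie group. It is removed by a similar argument in a suitable section of that group.

\sn
The use of the identity component at a place of multiplicative reduction comes from Hindry and Silverman \cite{HS}, and the use of $\tau P-P$, for $\tau$ in an inertia group, from \cite{AD} and \cite{Baker}. Step (1) is a variant of Masser's estimate \cite{Masser}. We prove it with an interpolation determinant in the manner of Laurent.

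Section \ref{sec:pre} collects some lemmas. Step (1) is carried out in Section \ref{sec:identity}, and Steps (2) and (3) in Section \ref{sec:type}. They give the following more general statement (see Definition \ref{def:type} for ``Kummer type'').

\begin{theorem}
\label{thm:general}
Let $A$ and $v$ be as in Theorem \ref{thm:main}, and let $L/K$ be a Galois extension.

\sn
(i) If $L/K$ is strictly of Kummer type at $v$, then (\ref{eq:main}) holds for some $c>0$, with $\kappa=(2g+3)(2g^2+g+1)+1$.

\sn
(ii) Suppose that $L/K$ is of Kummer type at $v$ with respect to a prime $p$, and that $A(L')[p^\infty]$ is finite for every finite extension $L'/L$. Then (\ref{eq:main}) holds for some $c,\kappa>0$.
\end{theorem}

In Section \ref{sec:fields} we check these hypotheses for the fields of Theorem \ref{thm:main}. Section \ref{sec:app} gives applications to Mordell--Weil groups, to Kummer theory over $L$ and to small points on subvarieties.

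\mn
{\it Convention.}
The absolute Galois group of a field $F$ is denoted by $G_F$, and $G_K$ carries its Haar probability measure. The constants implied by $\ll$, $\gg$ and $O(1)$ may depend on $A$, $K$, $v$, $L$ and the line bundle, but never on the points considered.

\section{Preliminaries}
\label{sec:pre}

From now on, $A$ and $v$ are as in Theorem \ref{thm:main}. Any two N\'eron--Tate heights on $A$ are bounded by constant multiples of each other. We may therefore assume that $\h$ is attached to a rigidified line bundle $\cL=\cL_0\otimes[-1]^*\cL_0$ with $\cL_0$ ample.

For each place $u$ of $K$, fix an embedding of $\Kbar$ into the completion $\C_u$ of an algebraic closure of $K_u$. Give $\cL$ and its powers their canonical metrics $\|\cdot\|_u$, and put $d_u=[K_u:\Q_u]/[K:\Q]$. If $P\in A(\Kbar)$ and $z$ is a non-zero element of the fibre of $\cL^n$ at $P$, then
\begin{equation}\label{eq:height}
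 n\,\h(P)\ =\ -\sum_u d_u\int_{G_K}\log\|\s z\|_u\,d\s .
\end{equation}
Let $\cI\subset\cD\subset G_K$ be the inertia and decomposition groups given by the embedding $\Kbar\subset\C_v$.

We recall Raynaud's uniformization at $v$ (\cite{BL}; \cite{FC}, Chap.\ II; and \cite{Gubler10}, \S4 for the metric). Over a finite extension $K_1$ of $K_v$ there are an extension
$$
 1\to T\to E\overset{q}{\to} A_0\to 0
$$
of an abelian variety $A_0$ with good reduction by a split torus $T$, a lattice $\Lambda\subset E(K_1)$, and an analytic isomorphism $A=E/\Lambda$. One has $A(K')=E(K')/\Lambda$ for every finite extension $K'/K_1$. Our assumption on $v$ means that $t:=\dim T\geq1$.

Let $X$ be the character group of $T$. There is a homomorphism
$$
 \trop:E(\C_v)\to\Hom(X,\R),
$$
given on $T$ by $\trop(z)(\chi)=-\log|\chi(z)|$. It is invariant under $G_{K_1}$. It maps $E(K')$ into $\Hom(X,\log|K'^\times|)$, and it maps $\Lambda$ onto a lattice of rank $t$. It thus induces a $G_{K_1}$-invariant homomorphism to a real torus,
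$$
 \trop:\ A(\C_v)\ \to\ \Hom(X,\R)/\trop(\Lambda).
$$
Its kernel consists of the points which reduce to the identity component.

Over $\C_v$, the pull-back of $\cL$ to $E$ is of the form $q^*\cH$ for an ample line bundle $\cH$ on $A_0$. Let $\|\cdot\|_\cH$ be the metric on the powers of $q^*\cH$ which comes from the smooth model of $A_0$. Since $\cL=\cL_0\otimes[-1]^*\cL_0$, one can choose $\cH$ and a Euclidean norm $|\cdot|$ on $\Hom(X,\R)$ such that
\begin{equation}\label{eq:metric}
 \|s(x)\|_v\ =\ \|s(x)\|_\cH\cdot e^{-n|\trop(x)|^2/2}
\end{equation}
for all sections $s$ of $\cL^n$ and all $x\in E(\C_v)$. Such a section has a Fourier expansion $s=\sum_{\chi\in X}s_\chi$ on $E$, where $s_\chi(zx)=\chi(z)s_\chi(x)$ for $z\in T$. The sections of $q^*\cH^n$ of weight $\chi$ are the sections of a twist of $\cH^n$ by an algebraically trivial line bundle on $A_0$. They form a space of dimension $n^{g-t}h^0(\cH)$.

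\begin{lemma}
\label{lem:trop}
(i) There is an integer $m_0$ such that $\trop$ takes at most $m_0$ values on each $\cD$-orbit in $A(\Kbar)$.

\sn
(ii) Let $\cI_1$ be an open subgroup of $\cI\cap G_{K_1}$. There is an integer $m_1\geq1$ such that $m_1e\cdot\trop(P)=0$ whenever the $\cI_1$-orbit of $P\in A(\Kbar)$ has exactly $e$ elements.
\end{lemma}

\begin{proof}
For (i), take $m_0=[K_1:K_v]$. For (ii), put $e_1=[\cI\cap G_{K_1}:\cI_1]$. The ramification index of $K_1(P)/K_1$ divides $e_1e$. Hence $e_1e\cdot\trop(P)$ lies in the finite group $\Hom(X,\log|K_1^\times|)/\trop(\Lambda)$.
\end{proof}

The next lemma is a special case of Philippon's zero estimate \cite{Philippon}; we include the short proof. For a subset $\Sigma$ of $A(\Kbar)$, let $\Sigma(k)$ be the set of sums of $k$ elements of $\Sigma$, with $\Sigma(0)=\{0\}$.

\begin{lemma}
\label{lem:zero}
If $0\in\Sigma$ and $\#\Sigma>n^g(\cL^g)$, where $(\cL^g)$ is the self-intersection number, then no non-zero section of $\cL^n$ over $\Kbar$ vanishes on $\Sigma(g)$.
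\end{lemma}

\begin{proof}
Suppose that the divisor $Z$ of such a section contains $\Sigma(g)$, and put $Z_k=\{a\in A\mid a+\Sigma(k)\subset Z\}$. Then $Z_0\supset Z_1\supset\dots\supset Z_g\ni0$ and $\dim Z_0=g-1$. So $\dim Z_k=\dim Z_{k+1}$ for some $k<g$.

Let $W$ be a component of $Z_{k+1}$ of maximal dimension, and put $Y=\{a\in A\mid W+a\subset Z_k\}$. Then $\Sigma\subset Y$. For $a\in Y$, the translate $W+a$ is a component of $Z_k$. Thus $Y$ is a finite union of cosets of the stabilizer of $W$, which is finite because $A$ is geometrically simple. Moreover $Y$ is an intersection of translates of $Z$.

Measure the degrees of subvarieties with respect to $\cL^n$. Intersecting a closed set with a translate of $Z$ does not increase the sum of the degrees of its components. Hence $\#Y\leq n^g(\cL^g)$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:basis}
There are constants $C_u\geq1$, equal to $1$ for almost all $u$, with the following property. For every square $n$, the space $H^0(A_{\Kbar},\cL^n)$ has a basis $(s_i)$ such that $\|\s s_i\|_u\leq C_u$ on $A(\C_u)$, for all $u$, $i$ and $\s\in G_K$.
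\end{lemma}

\begin{proof}
Fix a non-zero $\theta\in H^0(A,\cL)$ and put $C_u=\max(1,\sup\|\theta\|_u)$. If $n=m^2$, the isometry $[m]^*\cL\simeq\cL^n$ makes $\theta_m=[m]^*\theta$ a section of $\cL^n$ satisfying these bounds. The theta group of $\cL^n$ acts irreducibly on $H^0(A_{\Kbar},\cL^n)$ (\cite{Mumford}, \S1), and each of its elements is a scalar multiple of an element of finite order. So the transforms of $\theta_m$ by the elements of finite order span the space, and they form a $G_K$-stable set.

It remains to see that an element of finite order acts isometrically at each place $u$. Suppose that it covers the translation by $x$, and that it multiplies the metric by $e^f$, where $f$ is a bounded function on $A(\C_u)$. Choose $k>1$ with $kx=x$. The translation by $x$ commutes with $[k]$, so $f\circ[k]-k^2f$ is constant. Comparing oscillations, we see that $f$ is constant. Since the element has finite order, $f=0$.
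\end{proof}

We also need a lemma on uniform pro-$p$ groups, for which we refer to \cite{DDMS}.

\begin{lemma}
\label{lem:Lie}
Let $G$ be a profinite group, $S$ a closed normal subgroup which is a uniform pro-$p$ group, and $I$ a closed subgroup of $S$. Then there are a uniform subgroup $S'$, normal in $G$, with $I\subset S'\subset S$, finitely many $G$-conjugates $y_1,\dots,y_r$ of elements of $I$, and an integer $a\geq0$, with the following property. For every $j\geq a$, the closed subgroup generated by the $y_i^{p^j}$ contains $(S')^{p^{j+a}}$.
\end{lemma}

\begin{proof}
We use the equivalence between uniform groups and powerful Lie lattices (\cite{DDMS}, Chap.\ 9). Put $\mathbf{p}=p$ if $p$ is odd and $\mathbf{p}=4$ if $p=2$. The lattice $\fs=\log S$ satisfies $[\fs,\fs]\subset\mathbf{p}\fs$. Let $\fn$ be the $\Q_p$-span of the $G$-conjugates of $\log I$. It is $G$-stable, and hence an ideal. The lattice $\fs'=\fn\cap\fs$ is then powerful and $G$-stable, and we put $S'=\exp\fs'$.

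Choose the $y_i$ so that their logarithms form a basis of $\fn$. Let $\fm$ be the $\Z_p$-span of this basis, and choose $a$ with $p^a\fs'\subset\fm$. For $j\geq a$ we have
$$
 [p^j\fm,p^j\fm]\ \subset\ \mathbf{p}\,p^{2j}\fs'\ \subset\ \mathbf{p}\,p^j\fm .
$$
So $\exp(p^j\fm)$ is a uniform group. It is topologically generated by the $y_i^{p^j}$, and it contains $\exp(p^{j+a}\fs')=(S')^{p^{j+a}}$.
\end{proof}

\section{Points on the identity component}
\label{sec:identity}

For $Q\in A(\Kbar)$, let $\delta(Q)$ be the measure of the set
$$
 \{\s\in G_K\mid \trop(\s Q)=0\}.
$$
Conjugate points have the same value of $\delta$. The aim of this section is the following estimate, in which the degree of $Q$ does not appear.

\begin{proposition}
\label{prop:key}
Let $Q\in A(\Kbar)$ and suppose that $\delta(Q)\geq\delta>0$. Then either
$$
 \h(Q)\ \gg\ \delta^{2g+1}\bigl(\log(2/\delta)\bigr)^{-2g},
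$$
or $Q$ is a torsion point with $\ord(Q)\ll\bigl(\delta^{-1}\log(2/\delta)\bigr)^g$.
\end{proposition}

We first prove the local estimate behind it. Put $\nu=h^0(\cL^n)=n^gh^0(\cL)$. For sections $s_1,\dots,s_\nu$ of $\cL^n$ and points $Q_1,\dots,Q_\nu$, we regard $\det(s_i(Q_j))$ as an element of the tensor product of the fibres of $\cL^n$ at the $Q_j$.

\begin{lemma}
\label{lem:det}
There are $\gamma>0$ and $n_0$ with the following property. Let $n\geq n_0$, let $s_1,\dots,s_\nu$ be sections of $\cL^n$ over $\C_v$ with $\|s_i\|_v\leq C$ everywhere, and let $Q_1,\dots,Q_\nu\in A(\C_v)$ satisfy $\trop(Q_j)=0$. Then
$$
 \|\det(s_i(Q_j))\|_v\ \leq\ C^\nu e^{-\gamma n\nu}.
$$
\end{lemma}

\begin{proof}
Lift $Q_j$ to $x_j\in E(\C_v)$ with $\trop(x_j)=0$. Identify $\Hom(X,\R)$ with $X\otimes\R$ by means of the Euclidean structure. Let $s$ be one of the $s_i$, and let $w\in\trop(T(\C_v))$. Apply Cauchy's inequality to the Laurent series $s(zx_j)=\sum_\chi\chi(z)s_\chi(x_j)$ on the set $\trop(z)=w$. By (\ref{eq:metric}) it gives
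$$
 \|s_\chi(x_j)\|_\cH\ e^{-\langle\chi,w\rangle}\ \leq\ C\,e^{n|w|^2/2}.
$$
These $w$ are dense, so we may let $w$ tend to $-\chi/n$. We obtain
\begin{equation}\label{eq:decay}
 \|s_\chi(x_j)\|_\cH\ \leq\ C\,e^{-|\chi|^2/2n}.
\end{equation}

The sections of $q^*\cH^n$ of weights $\chi$ with $|\chi|\leq\varepsilon n$ span a space of dimension $\ll(\varepsilon n+1)^tn^{g-t}$. Since $t\geq1$, we can fix $\varepsilon>0$ and $n_0$ so that this dimension is at most $\nu/2$ for all $n\geq n_0$. Write $s_i=s_i'+s_i''$, where $s_i'$ is the sum of the Fourier terms with $|\chi|\leq\varepsilon n$. By (\ref{eq:decay}),
$$
 \|s_i'(x_j)\|_\cH\leq C,\qquad \|s_i''(x_j)\|_\cH\leq C\,e^{-\varepsilon^2n/2}.
$$
Expand the determinant multilinearly in its rows. A term with more than $\nu/2$ rows of the form $s_i'$ vanishes, because these rows are linearly dependent. Every other term has norm at most $C^\nu e^{-\varepsilon^2n\nu/4}$. The two metrics agree at the $x_j$, so the ultrametric inequality gives the lemma with $\gamma=\varepsilon^2/4$.
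\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $n\geq n_0$ be a square, to be chosen below, and put $J=n^g(\cL^g)$. Suppose that $Q$ is not a torsion point of order $\leq J$. Then $\Sigma=\{0,Q,\dots,JQ\}$ has $J+1$ elements. Let $(s_i)$ be the basis of Lemma \ref{lem:basis}. By Lemma \ref{lem:zero}, there are points $Q_j=k_jQ$, with $0\leq k_j\leq gJ$, such that
$$
 \Delta\ :=\ \det(s_i(Q_j))_{1\leq i,j\leq\nu}\ \neq\ 0 .
$$

For every $\s\in G_K$ we have $\|\s\Delta\|_u\leq C_u^\nu$ if $u$ is finite, and $\|\s\Delta\|_u\leq\nu^\nu C_u^\nu$ if $u$ is infinite. If $\trop(\s Q)=0$, then $\trop(\s Q_j)=0$ for all $j$, and Lemma \ref{lem:det} gives $\|\s\Delta\|_v\leq C_v^\nu e^{-\gamma n\nu}$. Hence (\ref{eq:height}) yields
$$
 n\nu(gJ)^2\,\h(Q)\ \geq\ n\sum_j\h(Q_j)\ \geq\
 d_v\gamma\,\delta\, n\nu-\nu\log\nu-\nu\sum_ud_u\log C_u .
$$
Dividing by $n\nu$, we get
$$
 (gJ)^2\,\h(Q)\ \geq\ d_v\gamma\,\delta-O\bigl(n^{-1}\log 2n\bigr).
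$$
Now let $n$ be the least square exceeding $C'\delta^{-1}\log(2/\delta)$, where $C'$ is a sufficiently large constant. Then the right-hand side is at least $d_v\gamma\delta/2$, and $J\ll(\delta^{-1}\log(2/\delta))^g$. The proposition follows.
\end{proof}

We record a consequence which will be used several times.

\begin{lemma}
\label{lem:order}
Let $P\in A(\Kbar)$ and $e\geq1$. Suppose that $\trop(\s P)$ has finite order $\leq e$ for every $\s\in G_K$. Then either $\h(P)\gg e^{-2g-3}(\log2e)^{-2g}$, or $P$ is a torsion point with $\ord(P)\ll e^{g+1}(\log2e)^g$.
\end{lemma}

\begin{proof}
For some integer $k\leq e$, the order of $\trop(\s P)$ equals $k$ on a set of measure $\geq1/e$. Apply Proposition \ref{prop:key} to $Q=kP$, with $\delta=1/e$.
\end{proof}

\section{Extensions of Kummer type}
\label{sec:type}

In $M/K$, conjugation acts on $\Gal(M/K(\mu_{p^\infty}))$ through the cyclotomic character. This is the relation on which \cite{KT} is based. It implies that the inertia group at a place $v\nmid p$ is a \emph{normal} subgroup of $\Gal(M/K)$. The next definition isolates this property and relaxes it.

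\begin{definition}
\label{def:type}
Let $L/K$ be a Galois extension, and let $I\subset D\subset\Gal(L/K)$ be the images of $\cI\subset\cD$. We say that $L/K$ is \emph{of Kummer type at $v$} with respect to a prime $p$ if $\Gal(L/K)$ has closed normal subgroups $R\subset S$ such that:

\sn
(a) $R\subset D$;

\noindent
(b) $S/R$ is a $p$-adic Lie group;

\noindent
(c) $I\cap S$ is open in $I$.

\sn
It is \emph{strictly of Kummer type at $v$} if one can take $R=S$.
\end{definition}

The prime $p$ may or may not be equal to $\ell$. In the rest of this section we fix $L$, $R$ and $S$ as in the definition, and put $F=L^R$. We first descend from $L$ to $F$.

\begin{proposition}
\label{prop:descent}
Let $P\in A(\Kbar)$ and $d=[L(P):L]$. Then either
$$
 \h(P)\gg d^{-2g-1}(\log2d)^{-2g}
 \qquad\text{or}\qquad
 [F(P):F]\ll d\,(d\log2d)^{g(2g+1)}.
$$
\end{proposition}

\begin{proof}
Let $\Omega=G_FP$ and $\omega=\#\Omega=[F(P):F]$. By (a) we have $G_F=(\cD\cap G_F)\,G_L$. Let $\s\in G_K$. Since $G_F$ and $G_L$ are normal in $G_K$, we have
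$$
 \s\Omega\ =\ G_F\,\s P\ =\ (\cD\cap G_F)\,G_L\,\s P,
$$
and $G_L\s P$ has $d$ elements. By Lemma \ref{lem:trop} (i), $\trop$ takes at most $m_0d$ values on $\s\Omega$. By the Cauchy--Schwarz inequality, at least $\omega^2/(m_0d)$ pairs $(P_1,P_2)\in\Omega^2$ satisfy $\trop(\s(P_1-P_2))=0$.

Integrating over $\s$, and using that $G_F$ is transitive on $\Omega$, we find
$$
 \sum_{P'\in\Omega}\delta(P'-P)\ \geq\ \frac{\omega}{m_0d}.
$$
Put $\delta=1/(2m_0d)$. Each term of the sum is at most $1$, so at least $\delta\omega$ of the points $P'\in\Omega$ satisfy $\delta(P'-P)\geq\delta$. Apply Proposition \ref{prop:key} to these differences.

If the height bound holds for one of them, then the first alternative follows from $\h(P'-P)\leq4\h(P)$. Otherwise they are all torsion points of order at most $J$, for some $J\ll(d\log2d)^g$. There are at most $J^{2g+1}$ such points. Thus $\delta\omega\leq J^{2g+1}$, which is the second alternative.
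\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general} (i)]
We may assume that the second alternative of Proposition \ref{prop:descent} holds. As $R=S$, the group $\cI_1=\cI\cap G_{K_1}\cap G_F$ is open in $\cI$. Its orbits on the conjugates of $P$ have at most $[F(P):F]$ elements. By Lemma \ref{lem:trop} (ii), we can apply Lemma \ref{lem:order} with
$$
 e\ =\ m_1[F(P):F]\ \ll\ d^{\,2g^2+g+1}(\log2d)^{g(2g+1)}.
$$
This gives (\ref{eq:main}) with any $\kappa>(2g+3)(2g^2+g+1)$.
\end{proof}

We turn to Part (ii) and assume its hypotheses. By Proposition \ref{prop:descent}, it suffices to prove (\ref{eq:main}) with $F$ in place of $L$. The hypothesis on $p$-power torsion is inherited by $F$. So we may assume that $R=1$ and $L=F$, and we put $G=\Gal(F/K)$.

A compact $p$-adic Lie group has an open characteristic uniform pro-$p$ subgroup \cite{DDMS}. We may therefore assume that $S$ is uniform. Let $\cI_1$ be the group of elements of $\cI\cap G_{K_1}$ whose image in $G$ lies in $S$. It is open in $\cI$. Let $I_1\subset S$ be its image. Apply Lemma \ref{lem:Lie} to $I_1$, and replace $S$ by the resulting group $S'$; we keep the notation $y_i$ and $a$ of that lemma. Finally put $r=\dim S$ and $S_j=S^{p^j}$, and let $F_j\subset F$ be the fixed field of $S_j$. The groups $S_j$ are normal in $G$ and are generated by $r$ elements, and $[S_j:S_{j+1}]=p^r$.

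We treat the torsion points first.

\begin{lemma}
\label{lem:torsion}
If $P\in A(\Kbar)$ is a torsion point and $d=[F(P):F]$, then $\ord(P)\ll d^{O(1)}$.
\end{lemma}

\begin{proof}
The $p$-primary and the prime-to-$p$ components of $P$ are multiples of $P$, so they can be treated separately.

Suppose that $\ord(P)$ is prime to $p$, and let $\s\in G_K$. The subgroup $\cI_1\cap G_F$ is normal in $\cI_1$, with pro-$p$ quotient. Hence the $\cI_1$-orbit of $\s P$ has $p^ib$ elements, for some $i\geq0$ and $b\leq d$. By Lemma \ref{lem:trop} (ii), $m_1p^ib$ kills $\trop(\s P)$. This element has order prime to $p$, so its order is at most $m_1d$. Lemma \ref{lem:order} now gives the assertion.

Suppose next that $\ord(P)$ is a power of $p$. Let $\fh$ be the Lie algebra of the image of $G_F$ in $\GL(T_pA)$. No non-zero vector of $V_pA$ is killed by $\fh$; otherwise $A(F')[p^\infty]$ would be infinite for some finite extension $F'/F$. Choose finitely many elements $h_i\equiv1\pmod{p^2}$ in the image of $G_F$ whose logarithms $x_i$ span $\fh$. The common kernel of the $x_i$ on $A[p^\infty]$ is then finite, so $\ord(x_iP)\gg\ord(P)$ for some $i$.

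For every $j\geq0$, the endomorphism $h_i^{p^j}-1$ is the product of $p^jx_i$ and an automorphism of $T_pA$. Hence the orbit of $P$ under $h_i$ has exactly $\ord(x_iP)$ elements. Therefore $d\gg\ord(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general} (ii)]
By Lemma \ref{lem:torsion}, it remains to treat a non-torsion point $P$. Put $d=[F(P):F]$. If $P'$ is a $G_K$-conjugate of $P$, then $P'-P$ has degree at most $d^2$ over $F$. By Lemma \ref{lem:torsion}, the number $b$ of conjugates $P'$ for which $P'-P$ is torsion is $\ll d^{O(1)}$. Let $k\geq1$ be the least integer with $p^k>b$. Then $p^k\ll d^{O(1)}$.

Let $U$ be the intersection of $S$ with the image in $G$ of the stabilizer of $P$ in $G_K$. It is open in $S$. Let $j\geq0$ be the least integer with $S_j\subset U$. Then $G_{F_j}P=G_FP$. Consequently every conjugate of $P$ has degree $d$ over $F_j$.

\sn
{\it Case 1: $j\leq k+2a$.} The $\cI_1$-orbit of any conjugate of $P$ has at most $p^{jr}d\ll d^{O(1)}$ elements. Lemmas \ref{lem:trop} (ii) and \ref{lem:order} give $\h(P)\gg d^{-O(1)}$.

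\sn
{\it Case 2: $j>k+2a$.} Put $j_0=j-a-k$. The group $S_{j_0}/S_j$ has order $p^{(a+k)r}\ll d^{O(1)}$, however large $j$ may be. The orbit $\Omega=G_{F_{j_0}}P$ has at most $p^{(a+k)r}d$ elements.

We have $S_{j-1}\not\subset U$ and $j-1-a\geq a$. By Lemma \ref{lem:Lie}, one of the $y_i$, say $y$, satisfies $y^{p^{j-1-a}}\notin U$. Put $\tau=y^{p^{j_0}}\in S_{j_0}$. Then $\tau^{p^{k-1}}\notin U$. Since $S$ is a pro-$p$ group, it follows that
\begin{equation}\label{eq:tau}
 \tau^i\notin U\qquad\text{for }0<i<p^k.
\end{equation}
Write $y=\gamma_0^{-1}y'\gamma_0$ with $y'\in I_1$ and $\gamma_0\in G$, and lift $(y')^{p^{j_0}}$ to an element $\iota\in\cI_1$.

Let $\Xi$ be the set of $\s\in G_K$ which act by conjugation on $S_{j_0}/S_j$ in the same way as $\gamma_0$. This group is generated by $r$ elements, so it has at most $p^{(a+k)r^2}$ automorphisms. Hence $\Xi$ has measure at least $p^{-(a+k)r^2}$.

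Let $\s\in\Xi$ and put $\rho=\s^{-1}\iota\s$. The image of $\rho$ in $G$ lies in $\tau S_j$. As $S_j$ is normal in $G$ and contained in $U$, it follows from (\ref{eq:tau}) that the points $\rho^iP$, for $0\leq i<p^k$, are distinct elements of $\Omega$. They satisfy
$$
 \trop(\s\rho^iP)\ =\ \trop(\iota^i\s P)\ =\ \trop(\s P).
$$
Since $p^k>b$, one of them is a point $P'\in\Omega$ such that $P'-P$ is not torsion and $\trop(\s(P'-P))=0$.

This holds for every $\s\in\Xi$. By the pigeonhole principle, there is a single $P'\in\Omega$ such that $P'-P$ is not torsion and
$$
 \delta(P'-P)\ \geq\ \frac{p^{-(a+k)r^2}}{\#\Omega}\ \gg\ d^{-O(1)}.
$$
Proposition \ref{prop:key} now gives $4\h(P)\geq\h(P'-P)\gg d^{-O(1)}$.
\end{proof}

\section{Kummer fields and division fields}
\label{sec:fields}

If (\ref{eq:main}) holds for a field $L$, then it holds for all subfields of $L$ containing $K$. The fields of Theorem \ref{thm:main} can only grow when $K$ is replaced by a finite extension and $v$ by a place above it. So we are free to make such replacements, and Theorem \ref{thm:main} results from Theorem \ref{thm:general} and the following proposition.

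\begin{proposition}
\label{prop:fields}
After a finite extension of $K$, the following hold.

\sn
(i) The field $L$ of Theorem \ref{thm:main} (i) is strictly of Kummer type at $v$.

\sn
(ii) The field $L$ of Theorem \ref{thm:main} (ii) is of Kummer type at $v$ with respect to $\ell$.

\sn
(iii) For the latter field, $A(L')[\ell^\infty]$ is finite for every finite extension $L'/L$.
\end{proposition}

\begin{proof}
(i) Put $K_\infty=K(\mu_{N^\infty})$. The place $v$ is unramified in $K_\infty$. Its norm is not a root of unity, so it topologically generates an open subgroup of $\prod_{p\mid N}\Z_p^\times$. Replacing $K$ by the decomposition field, we may assume that $D$ maps onto $\Gal(K_\infty/K)$. Then $\Gal(L/K)=DH$, where $H=\Gal(L/K_\infty)$. The group $I$ is normalized by $D$, and it lies in the abelian group $H$. Hence $I$ is normal, and we can take $R=S=I$.

\sn
(ii) We may assume that $\Gamma$ consists of $K$-rational points and that $B$ has good reduction at $v$. Let $L_0$ be the field generated, for all $n$ prime to $\ell$, by the $n$-th roots of the $v$-adic units of $K$ and by the $n$-division points of the projection of $\Gamma$ to $B$. It is Galois over $K$ and unramified at $v$.

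Let $\pi\in K$ be a uniformizer at $v$, and put $L_1=L_0(\pi^{1/n}\,;\ \ell\nmid n)$. Then $L_1/K$ is Galois. The group $C=\Gal(L_1/L_0)$ is procyclic of order prime to $\ell$, and it is the inertia group of $L_1/K$ at $v$. Let $L_2$ be the field generated by the $\ell$-power division points of $\Gamma$. It is an $\ell$-adic Lie extension of $K$, and $L=L_1L_2$.

Put $S=\Gal(L/L_0)$, viewed as a closed subgroup of $C\times\Gal(L_2/K)$. It contains $I$. Let $m$ be the index of an open normal pro-$\ell$ subgroup of $\Gal(L_2/K)$, and let $\tau\in I$ map to a generator of $C$. The prime-to-$\ell$ part of the closed group generated by $\tau^m$ is $R:=C^m\times\{1\}$. Thus $R\subset I$. The group $R$ is normal in $\Gal(L/K)$, because $C^m$ is normal in $\Gal(L_1/K)$. Finally, $S/R$ is a closed subgroup of the $\ell$-adic Lie group $C/C^m\times\Gal(L_2/K)$.

\sn
(iii) Let $\mathbf{G}$ be the Zariski closure of the image of $G_K$ in $\GL(V_\ell A\oplus V_\ell B)$. After a further finite extension of $K$ (which does not affect the proof of (ii)), we may assume that $\mathbf{G}$ is connected and that $A$ has split semistable reduction at $v$. By a theorem of Serre \cite{Serre}, we may also assume that the image of $G_K$ acting on $(A\times B)_\tors$ is the product of its images on the primary components. By Faltings \cite{Faltings}, $\mathbf{G}$ is reductive and its commutant on $V_\ell A$ is $\End(A)\otimes\Q_\ell$. By Bogomolov \cite{Bogomolov}, the image of $G_K$ is open in $\mathbf{G}(\Q_\ell)$.

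Let $\mathbf{K}$ be the kernel of $\mathbf{G}\to\GL(V_\ell B)$. Let $\fg$, $\fk$ and $\fh$ be the Lie algebras of $\mathbf{G}$, of $\mathbf{K}$ and of the image of $G_L$. By the product decomposition, $\fk$ is the Lie algebra of the image of $G_{K(B_\tors)}$. The extension $L/K(B_\tors)$ is metabelian, so $\fk/\fh$ is solvable. As $\fk$ is an ideal of the reductive algebra $\fg$, we get $\fh\supset[\fk,\fk]$.

Suppose that $A(L')[\ell^\infty]$ is infinite for some finite extension $L'/L$. Then $(V_\ell A)^\fh\neq0$ (\cite{KT}, Lem.\ 2.1). Since $\fh$ is an ideal, there is an irreducible $\mathbf{G}$-submodule $W$ of $V_\ell A\otimes\Qlbar$ which is killed by $\fh$. The centre of $\fk$ is central in $\fg$, so $\fk$ acts on $W$ by scalars. The image of $\mathbf{K}$ in $\mathrm{PGL}(W)$ is therefore a finite normal subgroup of the image of $\mathbf{G}$. The latter is connected of adjoint type, so $\mathbf{K}$ acts trivially on $\End(W)$.

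It follows that $\End(W)$ belongs to the tensor category generated by $V_\ell B\otimes\Qlbar$. In particular it is crystalline at $v$. The representation $W$ is semistable at $v$. Its monodromy operator is thus both central and nilpotent, and so it is zero.

On the other hand, $W$ is the image of a non-zero idempotent $e\in\End(A)\otimes\Qlbar$. The image of the monodromy operator on $D_{\mathrm{st}}(V_\ell A)$ is the toric part, which is obtained from $\Hom(X,\Q)$ by extension of scalars, compatibly with endomorphisms \cite{CI}. Now $\Hom(X,\Q)$ is a non-zero, hence free, module over the division algebra $\End(A)\otimes\Q$. So $e$ does not kill the toric part, and the monodromy operator of $W$ is not zero. This is a contradiction.
\end{proof}

\section{Applications}
\label{sec:app}

In this section $A$ and $L$ are as in Theorem \ref{thm:main} or Theorem \ref{thm:general}, and $c,\kappa$ are the constants in (\ref{eq:main}).

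The first application concerns Mordell--Weil groups. It covers every tower in $M$ when $v\nmid p$, and every false Tate extension for every $p$. For $v\nmid p$ the constant is the same for all towers in $M$, whatever their dimension and ramification.

\begin{theorem}
\label{thm:MW}
(i) Let $F$ be a field with $K\subset F\subset L'$, where $L'/L$ is finite. Then $A(F)$ is the direct sum of a finite group and a free abelian group. In particular, it is finitely generated if it has finite rank.

\sn
(ii) Let $F$ be a number field with $K\subset F\subset L$, and suppose that $A(F)$ has rank $r\geq1$. Then the determinant of $\h$ on $A(F)/A(F)_\tors$ is at least $(c/r)^r$.
\end{theorem}

\begin{proof}
(i) By (\ref{eq:main}), $A(F)_\tors$ is finite, and $\h$ is bounded below by a positive constant on the non-zero elements of $A(F)/A(F)_\tors$. A subgroup of finite rank of this quotient is therefore discrete in the Euclidean space which it spans, and so it is free. The quotient is countable. It is thus free by Pontryagin's criterion.

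(ii) The minimum of $\h$ on the non-zero vectors of the lattice is at least $c$. By Minkowski's theorem it is at most $r\cdot\det^{1/r}$.
\end{proof}

The second application is a form of Kummer theory for $A$ over $L$. The bound depends on the point only through its height, and not on its field of definition.

\begin{theorem}
\label{thm:Kummer}
Let $P\in A(L)$ be a non-torsion point, and let $Q\in A(\Kbar)$ satisfy $nQ=P$. Then
$$
 [L(Q):L]\ \geq\ \bigl(c\,n^2/\h(P)\bigr)^{1/\kappa}.
$$
\end{theorem}

\begin{proof}
Apply (\ref{eq:main}) to $Q$, whose height is $\h(P)/n^2$.
\end{proof}

The last application concerns small points on subvarieties.

\begin{theorem}
\label{thm:subvar}
Let $Y$ be a variety over $K$, and let $Z\subset Y\times A$ be a subvariety whose projection to $Y$ has finite fibres. Then there are $\varepsilon>0$ and a finite set $\Phi$ of torsion points of $A$ with the following property. If $(y,P)\in Z(\Kbar)$, with $y\in Y(L)$ and $\h(P)<\varepsilon$, then $P\in\Phi$.
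\end{theorem}

\begin{proof}
Let $m$ bound the number of points in the geometric fibres of $Z\to Y$. If $y\in Y(L)$, then $G_L$ permutes the fibre over $y$, so $[L(P):L]\leq m$. Take $\varepsilon=cm^{-\kappa}$, and let $\Phi$ be the set of points of order at most $c^{-1}m^\kappa$.
\end{proof}

For instance, let $v\nmid p$, and let $Z$ be an irreducible curve in $\Gm^s\times A$ on which neither projection is constant. Then, for some $\varepsilon>0$, the curve $Z$ has only finitely many points $(y,P)$ such that $\h(P)<\varepsilon$ and each coordinate of $y$ is a $p$-power root of an element of $K^\times$. These $y$ form a group of infinite rank, so the Mordell--Lang theorem does not apply to them directly.

\end{document}
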